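\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[c-vectors of cluster-finite quivers]{c-vectors of cluster-finite quivers\\ via exchange triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\add}{\opname{add}}
\newcommand{\im}{\opname{im}}
\newcommand{\coker}{\opname{coker}}
\newcommand{\modc}{\opname{mod}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

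\begin{document}

\begin{abstract}
Let $(Q,W)$ be a quiver with potential which is mutation equivalent to a Dynkin quiver. We give a short proof of N\'ajera Ch\'avez's theorem that the positive $\cv$-vectors of $Q$ are exactly the dimension vectors of the indecomposable modules over the Jacobian algebra. It uses only the recursion defining $\cv$-vectors and the basic properties of the classical cluster category.
\end{abstract}

\maketitle

\section{Introduction}

The cluster categories of \cite{BMRRT} allow one to read the integer vectors attached to a cluster algebra as invariants of modules. This note concerns the set $\cv_+(Q)$ of positive $\cv$-vectors of a quiver $Q$. N\'ajera Ch\'avez \cite[Theorem 6]{NC} proved that, if the quiver with potential $(Q,W)$ is mutation equivalent to a Dynkin quiver, then
\begin{equation}\label{main}
\cv_+(Q)=\{\dimv M \mid M \text{ an indecomposable $J(Q,W)$-module}\},
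\end{equation}
where $J(Q,W)$ is the Jacobian algebra. He takes the inclusion $\subseteq$ from Nagao \cite{Nagao}. For the other one, he computes the homology of simple dg modules under derived equivalences of Ginzburg algebras. A second proof, due to Fu \cite{Fu}, goes through $\tau$-tilting theory, the $t$-structures of silting objects, and the tropical duality between $\cv$-vectors and $\mathbf g$-vectors \cite{NZ}. Treffinger \cite{Treffinger} described the $\cv$-vectors of any finite-dimensional algebra in terms of bricks, and Nakanishi and Stella \cite{NS} listed the vectors in \eqref{main} type by type.

The proof given here uses no dg algebras, $t$-structures, $\tau$-tilting theory or tropical duality, and it does not assume sign-coherence \cite{DWZ}. Both inclusions come from the connecting morphism $\eps$ of an exchange triangle. A positive $\cv$-vector is the dimension vector of the image of $\eps$ in the module category. This image is indecomposable because $\eps$ spans its morphism space. In Dynkin type every indecomposable module occurs, because every indecomposable object is the domain of an invertible $\eps$.

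The closest earlier work is that of J{\o}rgensen and Yakimov. The description by images is their \cite[Theorem 1.3(2)]{JY}, which extends the cokernel formulas of \cite{NC}. They define $\cv$-vectors as a dual basis, and recover the usual ones by means of \cite{DK,DWZ,NZ}; see also \cite{GP} for a general categorical treatment of such dualities. We use instead that the rule of Dehy and Keller for mutating indices \cite{DK} is already the recursion for $\cv$-vectors (compare \cite{OT}), and we include their argument. The use of sources comes from \cite{NC}. What we add is this direct route to the image formula, and the short argument for indecomposability that replaces Nagao's theorem.

\section{$\cv$-modules as images}

We work over an algebraically closed field $K$. Modules are finite-dimensional right modules, and paths are composed like morphisms. We put $[x]_+=\max(x,0)$, entry by entry if $x$ is a vector.

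\begin{notation}\label{notation}
Let $Q$ have vertices $1,\dots,n$. Place $Q$ at a vertex $t_0$ of the $n$-regular tree, and let $Q(t)$ be the mutated quiver at the vertex $t$. Let $b_{ij}=b_{ij}(t)$ be the number of arrows $i\to j$ in $Q(t)$ minus the number of arrows $j\to i$. The \emph{$\cv$-vectors} $\cv_j(t)$ are the columns of the matrices $(c_{ij}(t))$ defined as follows \cite{FZ}. The matrix at $t_0$ is the identity. Along an edge from $t$ to $t'$ with label $k$, each row $x$ is replaced by the row $x'$ with
\begin{equation}\label{rule}
x'_k=-x_k,\qquad x'_j=x_j+[x_k]_+[b_{kj}]_+-[-x_k]_+[b_{jk}]_+\quad (j\neq k).
\end{equation}
A vector is \emph{positive} if it is nonzero and has no negative entry.

Assume that $(Q,W)$ is obtained by mutations from $(\vec\Delta,0)$, where $\vec\Delta=Q(t_1)$ is acyclic. Let $\cc$ be the cluster category of $K\vec\Delta$. It is a Hom-finite Krull--Schmidt triangulated category whose suspension $\Sigma$ is isomorphic to the Auslander--Reiten translation $\tau$ \cite{BMRRT,Keller}. Its indecomposables are the indecomposable $K\vec\Delta$-modules and the shifts $\Sigma P_j$ of the indecomposable projectives. An object $Y$ is \emph{rigid} if $\Hom(Y,\Sigma Y)=0$.

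Mutation of $U(t_1)=\bigoplus P_j$ gives a cluster-tilting object $U(t)=\bigoplus U_j(t)$ at every $t$. It is rigid, and its summands $U_j=U_j(t)$ are indecomposable and pairwise non-isomorphic. Put $T=\bigoplus T_i=U(t_0)$. We need two standard facts.
\begin{itemize}
\item[(a)] (\cite[Sections 6 and 7]{BMRRT}, \cite{BMR2}.) If $t$ and $t'$ are joined by an edge with label $k$, then $U(t')$ is obtained from $U(t)$ by replacing $U_k$ by an object $U_k^*$. There are triangles
\[
U_k^*\to E_k\to U_k\xrightarrow{\ \eps_k\ }\Sigma U_k^*
\qquad\text{and}\qquad
U_k\to E'_k\to U_k^*\to\Sigma U_k
\]
with $E_k=\bigoplus_j U_j^{[b_{jk}]_+}$ and $E'_k=\bigoplus_j U_j^{[b_{kj}]_+}$. The space $\Hom(U_k,\Sigma U_k^*)$ is one-dimensional.
\item[(b)] (\cite[Section 5]{BIRS}, \cite[Theorem 2.2]{BMR1}.) The algebra $\End(T)$ is isomorphic to $J=J(Q,W)$, with $T_i$ corresponding to the vertex $i$. The functor $F=\Hom(T,-)\colon\cc\to\modc J$ is full and essentially surjective.
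\end{itemize}
Borrowing a term from \cite{NC}, we call
\[
M_j(t)=\im\bigl(F\eps_j\colon FU_j\to F\Sigma U_j^*\bigr)\cong\coker(FE_j\to FU_j)
\]
a \emph{$\cv$-module}. The $i$th entry of $\dimv M_j(t)$ is the rank of $\Hom(T_i,\eps_j)$.
\end{notation}

\begin{theorem}\label{images}
We have $\dimv M_j(t)=[\cv_j(t)]_+$. If $M_j(t)\neq0$, then $\dimv M_j(t)=\cv_j(t)$ and $\End_J(M_j(t))=K$; in particular, $M_j(t)$ is indecomposable.
\end{theorem}

We deduce this from the next proposition. A \emph{$t$-triangle} for an object $Y$ is a triangle
\begin{equation}\label{triangle}
Y\xrightarrow{\ u\ }U^+\xrightarrow{\ f\ }U^-\xrightarrow{\ v\ }\Sigma Y
\end{equation}
with $U^+$ and $U^-$ in $\add U(t)$. Its \emph{class} is the row $x$ such that $x_j$ is the multiplicity of $U_j$ in $U^+$ minus its multiplicity in $U^-$.

\begin{proposition}\label{key}
Let $Y$ be a rigid object having a $t$-triangle of class $x$, and let $t'$ be joined to $t$ by an edge with label $k$. Then
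\begin{enumerate}
\item $Y$ has a $t'$-triangle whose class is the row $x'$ of \eqref{rule};
\item the map $\Hom(Y,\eps_k)$ has rank $[x_k]_+$.
\end{enumerate}
\end{proposition}

The first paragraph of the proof and part (1) follow \cite[Sections 2 and 3]{DK}.

\begin{proof}
An invertible component of $f$ between indecomposable summands can be split off without changing the cone or the class. So we may assume that $f$ lies in the radical of $\cc$. Let $h\colon U^+\to U^-$ be any morphism. As $Y$ is rigid, $vhu=0$, so $hu=fy$ for some $y\colon Y\to U^+$. As $\Hom(\Sigma^{-1}U^-,U^+)=0$, we have $y=su$ for some $s$. Then $(h-fs)u=0$, so $h=fs+rf$ for some $r$. Thus every $h$ is radical, and $U^+$ and $U^-$ have no common indecomposable summand. In other words, $U_j$ occurs exactly $[\pm x_j]_+$ times in $U^\pm$.

(1) Put $m=|x_k|$. If $x_k\geq0$, then $U^+=A\oplus U_k^m$, with $A$ and $U^-$ in $\add U(t')$. The octahedral axiom for $Y\to U^+\to A\oplus (E'_k)^m$ gives triangles
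\[
Y\to A\oplus (E'_k)^m\to Z\to\Sigma Y,\qquad
U^-\to Z\to (U_k^*)^m\to\Sigma U^-.
\]
If $x_k<0$, then $U^-=A\oplus U_k^m$, with $A$ and $U^+$ in $\add U(t')$. The octahedral axiom for $A\oplus E_k^m\to U^-\to\Sigma Y$ gives triangles
\[
Y\to Z\to A\oplus E_k^m\to\Sigma Y,\qquad
(U_k^*)^m\to Z\to U^+\to\Sigma (U_k^*)^m.
\]
In each case the second triangle splits, since $U(t')$ is rigid. Hence the first is a $t'$-triangle, and counting summands shows that its class is $x'$.

(2) Since $U(t)$ is rigid, $u$ and $\eps_k$ induce surjections from $\Hom(U^+,U_k)$ onto $\Hom(Y,U_k)$ and onto $\Hom(U^+,\Sigma U_k^*)$. Therefore $\Hom(Y,\eps_k)$ has the same image as
\[
u^*\colon\Hom(U^+,\Sigma U_k^*)\longrightarrow\Hom(Y,\Sigma U_k^*).
\]
The domain of $u^*$ has dimension $[x_k]_+$, by (a) and the rigidity of $U(t')$. If $x_k>0$, then $U^-$ lies in $\add U(t')$, so $\Hom(U^-,\Sigma U_k^*)=0$ and $u^*$ is injective.
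\end{proof}

\begin{proof}[Proof of Theorem \ref{images}]
The class of the $t_0$-triangle $T_i\to T_i\to0\to\Sigma T_i$ is the $i$th row of the identity matrix. By part (1) of the proposition and induction, $T_i$ has a $t$-triangle of class $(c_{i1}(t),\dots,c_{in}(t))$. Part (2) now gives $\dimv M_j(t)=[\cv_j(t)]_+$.

The direct sum of these triangles is a $t$-triangle for the rigid object $T$, so part (2) also gives
\begin{equation}\label{sign}
\Bigl[\sum_i c_{ij}(t)\Bigr]_+=\dim_K M_j(t)=\sum_i[c_{ij}(t)]_+.
\end{equation}
If $M=M_j(t)$ is nonzero, this forces $c_{ij}(t)\geq0$ for all $i$, and so $\cv_j(t)=\dimv M$.

Finally, let $\pi\colon FU_j\to M$ be the surjection and $\iota\colon M\to F\Sigma U_j^*$ the inclusion. The linear map
\[
\End_J(M)\longrightarrow\Hom_J(FU_j,F\Sigma U_j^*),\qquad\varphi\longmapsto\iota\varphi\pi,
\]
is injective. Since $F$ is full, its target is a quotient of the one-dimensional space $\Hom(U_j,\Sigma U_j^*)$. Hence $\End_J(M)=K$.
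\end{proof}

\begin{corollary}\label{source}
Let $j$ be a source of $Q(t)$. Then $U_j^*\cong\Sigma^{-1}U_j$ and $M_j(t)\cong FU_j$. If this module is nonzero, its dimension vector is $\cv_j(t)$.
\end{corollary}

\begin{proof}
Here $E_j=0$, so $\eps_j$ is invertible. Apply Theorem \ref{images}.
\end{proof}

\begin{theorem}[N\'ajera Ch\'avez]\label{finite}
If $\vec\Delta$ is a Dynkin quiver, then the positive $\cv$-vectors of $Q$ are exactly the dimension vectors of the indecomposable $J(Q,W)$-modules.
\end{theorem}

\begin{proof}
If $\cv_j(t)$ is positive, then by Theorem \ref{images} it is the dimension vector of the indecomposable module $M_j(t)$.

Conversely, by (b), an indecomposable module is isomorphic to $FX$ for an indecomposable object $X$. In Dynkin type every indecomposable $K\vec\Delta$-module is preprojective, and $\Sigma P_i=\tau^{-1}I_i$ with $I_i$ injective. Hence $X\cong\Sigma^{-m}P_j$ for some $j$ and some $m\geq0$. Number the vertices so that they increase along the arrows of $\vec\Delta$. Starting from $t_1$, mutate at $1,\dots,n,1,\dots,n,\dots$ in turn. Every step is a mutation at a source, so it replaces one summand by its image under $\Sigma^{-1}$. After $mn+j-1$ steps we reach a vertex $t$ where $j$ is a source and $U_j(t)\cong X$. By Corollary \ref{source}, $\dimv FX=\cv_j(t)$.
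\end{proof}

\begin{remark}
The Jacobian algebra of $(Q^{\op},W^{\op})$ is $J^{\op}$, and $K$-duality preserves indecomposability and dimension vectors. So Theorem \ref{finite} also holds with the $\cv$-vectors of $Q^{\op}$, which is the convention of \cite{NC}.
\end{remark}

\begin{remark}
Proposition \ref{key} uses only (a), the rigidity of the $U(t)$, and the fact that the rings $\End(U_j)$ are local. These hold in the generalized cluster category of any non-degenerate $(Q,W)$ \cite{KY,Plamondon}, so we also recover the cokernel formulas of \cite[Theorem 2]{NC} in their full generality. Indeed, let $\bar\cv_j(t)$ be the $\cv$-vectors of $Q^{\op}$. The rule \eqref{rule} is preserved when both $x$ and $(b_{ij})$ change sign. Starting from $\Sigma^{-1}T_i\to0\to T_i\to T_i$, we therefore get a $t$-triangle for $\Sigma^{-1}T_i$ whose class is the $i$th row of the matrix with columns $-\bar\cv_j(t)$. Part (2), applied at both ends of the edge with label $j$, gives
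\begin{align*}
[-\bar\cv_j(t)]_+&=\dimv\coker(F\Sigma E_j\to F\Sigma U_j),\\
[\bar\cv_j(t)]_+&=\dimv\coker(F\Sigma E'_j\to F\Sigma U_j^*).
\end{align*}
As in \eqref{sign}, at most one of these vectors is nonzero. Each mutation is then an invertible column operation, so $\bar\cv_j(t)\neq0$ and exactly one of them is nonzero.
\end{remark}

\section{Examples}

The first example follows the mutation sequence in the proof of Theorem \ref{finite}. The second shows that, outside Dynkin type, a rigid object need not occur at a source.

\begin{example}[Type $A_3$]
Let $Q$ be the cycle $1\to2\to3\to1$, with this cycle as potential. Mutation at $2$ gives the quiver $3\to2\to1$. Now mutate at the sources $3,2,1,3,2,1,3,2$. The $\cv$-vectors found at these sources, just before each mutation, are
\begin{gather*}
(0,1,1),\quad(0,0,1),\quad(1,0,1),\quad(0,-1,0),\\
(1,0,0),\quad(0,0,-1),\quad(1,1,0),\quad(0,1,0).
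\end{gather*}
The six positive ones are the dimension vectors of the six indecomposable $J$-modules, namely the three simples and their projective covers.
\end{example}

\begin{example}[Affine type $A$]
Let $Q$ have arrows $a,a'\colon1\to3$, $b\colon3\to2$ and $c\colon2\to1$, and let $W=cba$; compare \cite[Section 2]{NS}. Mutation at $2$ gives an acyclic quiver, so Theorem \ref{images} applies. The module $FT_2$ is uniserial with basis $e_2,b,ba',ba'c$. It has dimension vector $(1,2,1)$ and a two-dimensional endomorphism algebra. By Theorem \ref{images} it is not a $\cv$-module, so $T_2$ never occurs at a source. After mutating at $3$ and then at $1$, we still have $U_2=T_2$, and \eqref{rule} gives $\cv_2=(1,1,1)$. The corresponding $\cv$-module is the quotient of $FT_2$ by its socle.
\end{example}

\end{document}
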